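# Dark incoherent beams in a photorefractive medium: no traveling solitons and no stable standing ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the long-distance fate of interacting dark incoherent beams in a biased photorefractive crystal. We use the one-dimensional coherent density model with its full saturable nonlinearity and a Gaussian angular spectrum. Simulations of this model show moving gray channels that collide almost elastically, and in a Kerr medium such collisions are exact. We prove that saturation excludes exactly elastic soliton collisions. An exact conservation law limits the total amount by which dark beams can disturb their background. It follows that no channel can keep a fixed localized shape and a nonzero velocity indefinitely, whatever collisions it has undergone. Dark incoherent solitons at rest do exist, and we construct a family of them. However, every soliton at rest is linearly unstable, including any bound state of several notches. The results hold for every background intensity and every nonzero degree of incoherence.

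## I. Introduction

Self-trapping of incoherent light was first observed for bright beams in photorefractive (PR) crystals [1], and soon afterwards for dark beams [2]. The coherent density method [3] reproduced these observations numerically. It showed that a dark notch evolves into a gray quasi-soliton or splits into several moving channels [4].

Exact results concern the Kerr approximation. There, a modal theory gives stationary dark incoherent solitons [5]. Sukhorukov, Ankiewicz, and Akhmediev [6] found exact solutions in which any number of dark solitons move and collide on an arbitrary incoherent background. For the saturable PR nonlinearity, Zhang *et al.* [7] simulated the interactions of two bright or two dark beams. They reported that the dark doublets and triplets obey soliton-like conservation laws and collide mostly elastically, although they also radiate and breathe. To our knowledge, it has not been determined whether these channels become solitons, or whether dark incoherent solitons of the saturable model are stable.

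A useful hint comes from Bose gases. A dark soliton that reflects thermal excitations is accelerated by friction and decays, and the friction vanishes in the integrable case [8–10]. Those works use kinetic and perturbative arguments. In the optical problem, the incoherent background itself acts as the thermal cloud, so it cannot be treated as a small perturbation.

In this paper, we treat that background exactly. We derive a conservation law for the model and the dark inputs of Ref. [7] (Theorem 1). We then prove that moving solitons cannot form (Theorem 2), that standing solitons exist (Theorem 3), and that all standing solitons are linearly unstable (Theorem 4). Besides the friction picture of Refs. [8–10], we borrow two ideas. Relative entropy was used to control infinite quantum gases in Refs. [11,12]. Continuation in the growth rate was used for plasma waves in Ref. [13].

Section II introduces the model, Sec. III contains the results and their proofs, and Sec. IV concludes.

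## II. Theoretical Model

Under a self-defocusing bias, the coherent density $f(x,z,\theta)$ obeys

$$
i(f_z+\theta f_x)+\tfrac12 f_{xx}-N(I)f=0,\qquad I=\int|f|^2d\theta,\qquad N(I)=\frac{I-\rho}{1+I}. \tag{1}
$$

This is Eq. (1) of Ref. [7] with a uniform phase removed. With $b=k_0n_e^3r_{33}|E_0|/2$, the units of $z$, $x$, and $\theta$ are $1/b$, $(k_0n_eb)^{-1/2}$, and $(b/k_0n_e)^{1/2}$. The incident beam is

$$
f(x,0,\theta)=\sqrt{G(\theta)}\,\phi(x),\qquad G(\theta)=\rho\sqrt{\frac{\beta}{2\pi}}\,e^{-\beta\theta^2/2},\qquad \beta=\frac{2}{\theta_0^2}. \tag{2}
$$

The background intensity $\rho>0$ and the angular width $\theta_0>0$ are arbitrary. We call $\phi$ a *dark input* if

$$
|\phi|\le1,\qquad \phi-1\in H^1,\qquad 1-|\phi|^2\in L^1 .
$$

The odd and even pairs in Eqs. (5) and (6) of Ref. [7] are dark inputs for all widths and intervals.

Let $F(I)=\int_\rho^I N$, and let $h(V)=(\rho+V)/(1-V)$ be the inverse of $N$. Since $0<N'\le1+\rho$, we have

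$$
F\ge \frac{N^2}{2(1+\rho)},\qquad h'\ge\frac1{1+\rho}. \tag{3}
$$

The map $f\mapsto N(I)f$ is globally Lipschitz on $L^2(d\theta)$ and vanishes at $\sqrt G$. Picard iteration therefore gives a unique global solution with $\xi=f-\sqrt G\in L^2(\mathbb R^2)$. Difference quotients give $\xi_x\in L^2$.

Put $P=-i\partial_x$, $H_0=P^2/2$, $V=N(I)$, and $f=\sqrt G\,e^{-i\theta x+i\theta^2z/2}u_\theta$. Then

$$
i\partial_zu_\theta=(H_0+V)u_\theta,\qquad u_\theta=e^{i\theta x-i\theta^2z/2}+w_\theta .
$$

Duhamel's formula gives $\|w_\theta(z)\|_2\le\|\phi-1\|_2+\int_0^z\|V\|_2$ for every $\theta$, so $\theta\xi\in L^2$ as well. The Hamiltonian of Eq. (1) is thus finite and, by the usual computation, conserved. With $\hat w_\theta$ the unitary Fourier transform in $x$, this reads

$$
\iint\frac{k^2-\theta^2}{2}\,G(\theta)|\hat w_\theta(k)|^2dk\,d\theta+\int F(I)\,dx=\int\Big[\frac\rho2|\phi'|^2+F(\rho|\phi|^2)\Big]dx . \tag{4}
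$$

The mutual coherence function is $\Gamma(x,y,z)=\int G\,u_\theta(x)\overline{u_\theta(y)}\,d\theta$, and its diagonal is $I$. We identify kernels with operators. If $U(z)$ is the unitary propagator of $H_0+V$, then

$$
\Gamma=\mathcal U\gamma_0\,\mathcal U^*,\qquad \mathcal U=U(z)\phi,\qquad \gamma_0=Ae^{-\beta H_0},\qquad A=\rho\sqrt{2\pi\beta}.
$$

In a frame moving with velocity $v$, the background is $\gamma_v=2\pi G(P+v)$.

**Definition.** A *profile* is a bounded continuous function $W\ge0$ with $W\not\equiv\rho$ and $\int(1+|x|)|W-\rho|\,dx<\infty$. Its waveguide is $H=H_0+V$, with $V=N(W)$. A *soliton* with profile $W$ and velocity $v$ is an operator $\Gamma\ge0$ with a continuous kernel such that

$$
[H,\Gamma]=0,\qquad \Gamma(x,x)=W(x),\qquad \Gamma-\gamma_v\ \text{is Hilbert–Schmidt (HS)}. \tag{5}
$$

The last condition says that the soliton lies on the background supplied by the source. Theorem 1 shows that the dynamics enforces it. No symmetry or number of notches is assumed.

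We use two standard facts about the waveguide of a profile [14–17].

**(S1)** $H$ has finitely many eigenvalues $E_j=-\kappa_j^2/2<0$. They are simple, with real normalized eigenfunctions $\psi_j$, and $E_1$ is the lowest. The rest of the spectrum is absolutely continuous. The wave operators $\Omega_\pm=\text{s-}\lim_{z\to\pm\infty}e^{izH}e^{-izH_0}$ exist and are complete, and $\Omega_-$ maps $e^{ikx}$ to the scattering state $e_k(x)$. For $k>0$, the operator $\Omega_+^*\Omega_-$ acts on the pair $\pm k$ by a unitary matrix. Its diagonal entries are $t(k)$ and its off-diagonal entries have modulus $|r(k)|$, where $t$ and $r$ are the transmission and reflection coefficients.

**(S2)** If $r\equiv0$, there are constants $c_j>0$ such that

$$
V=-(\ln\tau)'',\qquad \tau=\det C,\qquad C_{ij}=\delta_{ij}+\frac{c_ic_je^{-(\kappa_i+\kappa_j)x}}{\kappa_i+\kappa_j},
$$

$$
\sum_jC_{ij}\psi_j=c_ie^{-\kappa_ix},\qquad |e_k|=\Big|1-\sum_j\frac{c_j\psi_je^{-\kappa_jx}}{\kappa_j-ik}\Big| .
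$$

## III. Analytical results and discussions

### A. A conservation law for dark beams

The first integrand in Eq. (4) has no sign, so the Hamiltonian alone gives no bound. We complete it using the function $\sigma(a,a')=a\ln(a/a')-a+a'\ge0$. Let $g=\gamma_0^{1/2}$.

**Theorem 1.** *For every dark input and every $z$,*

$$
\iint\sigma\big(G(\theta),G(k)\big)|\hat w_\theta(k)|^2dk\,d\theta+\beta\int F(I)\,dx+\operatorname{tr}\big[g(1-\mathcal U\mathcal U^*)g\big]=\Lambda, \tag{6}
$$

*where*

$$
\Lambda=\int\Big[\frac{\beta\rho}2|\phi'|^2+\beta F(\rho|\phi|^2)+\rho(1-|\phi|^2)\Big]dx .
$$

*All three terms in Eq. (6) are nonnegative. Moreover,*

$$
\|\Gamma(z)-\gamma_0\|_{\rm HS}^2\le3A\Lambda, \tag{7}
$$

*and the kernels $\Gamma(\cdot,\cdot,z)$ are bounded and Hölder continuous, with constants depending only on $\rho$, $\beta$, and an upper bound for $\Lambda$.*

*Proof.* Write $\mathcal U=U_0+Y$ with $U_0=e^{-izH_0}$. The Fourier kernel of $Y$ is $\hat w_\theta(k)/\sqrt{2\pi}$, so

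$$
\|Yg\|_{\rm HS}^2=\iint G(\theta)|\hat w_\theta(k)|^2,\qquad \|gY\|_{\rm HS}^2=\iint G(k)|\hat w_\theta(k)|^2 .
$$

The first norm is finite by the bound on $w_\theta$. The second is finite because

$$
Y=U_0(z)(\phi-1)-i\int_0^zU_0(z-s)V(s)\,\mathcal U(s)\,ds,
$$

and $g$ times an $L^2$ function is HS.

Expanding $\mathcal U\mathcal U^*$ and $\mathcal U^*\mathcal U=|\phi|^2$, we find that the terms linear in $Y$ cancel:

$$
1-\mathcal U\mathcal U^*=U_0(1-|\phi|^2)U_0^*+U_0Y^*YU_0^*-YY^* .
$$

The third term of Eq. (6) therefore equals

$$
\rho\int(1-|\phi|^2)\,dx+\iint[G(\theta)-G(k)]\,|\hat w_\theta(k)|^2 .
$$

It is nonnegative because $\|\mathcal U\|\le1$. Also,

$$
\sigma\big(G(\theta),G(k)\big)=\tfrac\beta2(k^2-\theta^2)G(\theta)-G(\theta)+G(k).
$$

Adding the terms and using Eq. (4) gives Eq. (6).

Denote the first and third terms of Eq. (6) by $\Lambda_1$ and $\Lambda_3$. We have

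$$
\Gamma-\gamma_0=[Y,\gamma_0]\,\mathcal U^*-\gamma_0(1-\mathcal U\mathcal U^*).
$$

The inequality $(a-a')^2\le2\max(a,a')\,\sigma(a,a')$ gives $\|[Y,\gamma_0]\|_{\rm HS}^2\le2A\Lambda_1$. Since $0\le1-\mathcal U\mathcal U^*\le1$, the last term has squared HS norm at most $A\Lambda_3$. The Cauchy–Schwarz inequality now yields Eq. (7).

For the last claim, let $J$ be any unit interval and let $l=0$ or $1$. Let $\Theta_j$ project onto $j\le|P|<j+1$. Let $\chi_j$ project onto $|P|\le R(j+1)$, where $R^2=\max\{4,16/(3\beta)\}$. Then

$$
\int_J\!\int G\,|\partial_x^lu_\theta|^2d\theta\,dx=\sum_{j\ge0}\|1_JP^l\,\mathcal Ug\Theta_j\|_{\rm HS}^2 .
$$

Insert $\chi_j+(1-\chi_j)$ in front of $\mathcal U$. The part with $\chi_j$ has squared norm at most

$$
\|1_JP^l\chi_j\|_{\rm HS}^2\,\|g\Theta_j\|^2\le C(j+1)^3e^{-\beta j^2/2},
$$

which is summable. In the other part only $Y$ contributes, and $|k|\ge\max\{2|\theta|,R\}$. There,

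$$
\sigma\big(G(\theta),G(k)\big)\ge\big(\tfrac38\beta k^2-1\big)G(\theta)\ge\tfrac3{16}\beta k^2G(\theta),
$$

so these squared norms sum to at most $16\Lambda/(3\beta)$.

By Sobolev's inequality, the map $x\mapsto\sqrt G\,u_\theta(x,z)\in L^2(d\theta)$ is bounded and $\tfrac12$-Hölder, uniformly in $z$. The same then holds for $\Gamma$. ∎

The first term of Eq. (6) counts the light scattered from direction $\theta$ into direction $k$, with a weight that vanishes only for $k=\pm\theta$. A notch at rest can therefore reflect light at no cost. A moving notch sends $\theta$ to $2v-\theta$, and it draws on the finite supply $\Lambda$.

### B. Moving dark beams

**Theorem 2.**

*(a) Every soliton has $v=0$ and $r\not\equiv0$. It has the form*

$$
\Gamma=Ae^{-\beta H}-\sum_j\alpha_j|\psi_j\rangle\langle\psi_j|,\qquad \alpha_j\le Ae^{-\beta E_j}. \tag{8}
$$

*(b) Let $W$ be any profile, let $v\ne0$, and let $\Lambda_0>0$. There is an $\varepsilon>0$ with the following property. For every dark input with $\Lambda\le\Lambda_0$, every $C^1$ path $X(z)$, every $z_0$, and every $L\ge1/\varepsilon$,*

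$$
\frac1L\int_{z_0}^{z_0+L}\Big[\,|X'(z)-v|+\int_{|x|\le1/\varepsilon}\big|I(x+X(z),z)-W(x)\big|\,dx\Big]dz\ \ge\ \varepsilon . \tag{9}
$$

*Proof of (a).* We first find the structure of $\Gamma$. The operator $\Gamma-\gamma_v$ is compact, and $e^{-izH_0}$ tends weakly to zero. Since $\Gamma$ commutes with $e^{izH}$, it follows that $\Gamma\Omega_\pm=\Omega_\pm\gamma_v$. Hence $\Omega_+^*\Omega_-$ commutes with $\gamma_v$, which means

$$
r(k)\,[G(v+k)-G(v-k)]=0,\qquad k>0. \tag{10}
$$

Completeness and the simplicity of the eigenvalues give

$$
\Gamma=\Omega_-\gamma_v\Omega_-^*+\sum_j\nu_j|\psi_j\rangle\langle\psi_j|,\qquad \nu_j\ge0 .
$$

On the diagonal, this is

$$
W(x)=\int G(k+v)|e_k(x)|^2dk+\sum_j\nu_j\psi_j(x)^2 . \tag{11}
$$

Next we show that saturation forbids $r\equiv0$. Suppose that $r\equiv0$. By (S2) and Eq. (11), $W=B/\tau^2$, where $B$ and $\tau$ are finite sums of exponentials with real exponents. Thus $W$ and $V$ are meromorphic in the complex $x$ plane, and their poles can lie only at zeros of $\tau$. The PR law $V=N(W)$ continues to the identity

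$$
(1+W)(1-V)=1+\rho . \tag{12}
$$

At every zero of $\tau$, the function $V=-(\ln\tau)''$ has a double pole. By Eq. (12), $W=-1$ there. So $W$ has no poles and is entire. It has finite order, being a quotient of entire functions of finite order.

Because $W$ is bounded on the real axis, the exponents of $B$ lie between the extreme exponents of $\tau^2$. For large $|\operatorname{Re}x|$, a single exponential dominates $\tau^2$. Hence $W$ is bounded outside a vertical strip. The Phragmén–Lindelöf theorem bounds it inside the strip, and Liouville's theorem makes it constant. Then $W\equiv\rho$, a contradiction.

If $v\ne0$, the bracket in Eq. (10) never vanishes, which would force $r\equiv0$. So $v=0$. Then $\Omega_-\gamma_0\Omega_-^*$ is the continuous part of $Ae^{-\beta H}$, and Eq. (8) follows.

*Proof of (b).* Suppose that Eq. (9) fails for $\varepsilon=1/n$, for every $n$. Let $\Gamma^{(n)}$, $X_n$, and $L_n\ge n$ be the corresponding solutions, paths, and lengths. Define

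$$
\Gamma_n(x,y,z)=e^{-iv(x-y)}\,\Gamma^{(n)}(x+X_n(z),y+X_n(z),z).
$$

With $V_n(x)=N(\Gamma_n(x,x,z))$, this kernel satisfies, in the sense of distributions,

$$
i\partial_z\Gamma_n=\Big[-\tfrac12(\partial_x^2-\partial_y^2)+V_n(x)-V_n(y)+i(X_n'-v)(\partial_x+\partial_y)\Big]\Gamma_n . \tag{13}
$$

Average $\Gamma_n$ over its $z$ interval. By Theorem 1, the averages are nonnegative operators with uniformly bounded, equicontinuous kernels. They lie within HS distance $\sqrt{3A\Lambda_0}$ of $\gamma_v$. A subsequence therefore converges locally uniformly to a continuous kernel $\Gamma\ge0$, with $\Gamma-\gamma_v$ HS. The failure of Eq. (9) gives $\Gamma(x,x)=W(x)$.

Now test Eq. (13) against a smooth compactly supported function of $(x,y)$, and average over $z$. The left side is $O(1/L_n)$. The term containing $X_n'-v$ tends to zero. Replacing $V_n$ by $N(W)$ causes an error that also tends to zero, since $N$ is Lipschitz.

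Hence $[H,\Gamma]=0$ as a form on $C_c^\infty$, which is a core for $H$. So $\Gamma$ is a soliton with $v\ne0$, contradicting (a). ∎

Part (b) assumes nothing about the field outside the window, which may contain radiation and other channels. In particular, no solution can satisfy $X'(z)\to v\ne0$ and $I(\cdot+X(z),z)\to W$ locally, for any profile $W$. Thus the moving members of a doublet or triplet never settle into solitons, and no collision has an outgoing moving soliton.

In a Kerr medium, Eq. (12) is replaced by $V=W-\rho$. The poles of $V$ and $W$ can then coincide, which is why the reflectionless solutions of Ref. [6] exist.

Equation (6) also suggests a length scale. The following estimate is heuristic and is not used elsewhere. A rigidly moving notch increases the first term of Eq. (6) at the rate

$$
2\beta v\int_0^\infty k^2|r|^2\,[G(v-k)-G(v+k)]\,dk,
$$

and so should last no longer than about $\Lambda$ divided by this rate. For weak reflection that distance can exceed the crystal length, which is consistent with the nearly elastic collisions in Ref. [7].

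### C. Dark beams at rest

We now show that the remaining case, $v=0$, does occur.

**Theorem 3.** *For every $c\in(0,1]$ there is a soliton of the form (8), with $\alpha_1=cAe^{-\beta E_1}$ and all other $\alpha_j=0$. Its intensity falls below $\rho$ somewhere and approaches $\rho$ exponentially as $|x|\to\infty$.*

For $c=1$ the fundamental guided mode is empty. The proof uses some preliminary facts that we also need in Sec. III D.

Let $\omega_s$, $0\le s\le\beta$, be a Brownian bridge from $0$ to $0$. For bounded $V\in L^2$, the Feynman–Kac formula [18] gives

$$
T[V](x):=Ae^{-\beta(H_0+V)}(x,x)=\rho\,\mathbb E\,e^{-\Xi(x)},\qquad \Xi(x)=\int_0^\beta V(x+\omega_s)\,ds .
$$

Define

$$
\Psi(V)=\frac\rho\beta\int\mathbb E\big[e^{-\Xi}-1+\Xi\big]dx .
$$

This functional is convex and nonnegative. On uniformly bounded sets of $V$, it is $L^2$-continuous and $O(\|V\|_2^2)$.

Its gradient is $\rho-T[V]$. To see this, differentiate under the integral and shift $x$ by $\omega_s$. Then use the fact that a cyclically shifted, recentered bridge is again a bridge. Convexity therefore implies

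$$
\int\big(T[\tilde V]-T[V]\big)(\tilde V-V)\,dx\le0 . \tag{14}
$$

The diagonal of Eq. (8) is the self-consistency equation

$$
h(V)=T[V]-\sum_j\alpha_j\psi_j^2 . \tag{15}
$$

Let $V\in L^2$ solve Eq. (15), with $V\ge-\rho$ and $\sup V<1$. Subtract Eq. (15) from its translate, and multiply by $V(\cdot+d)-V$. Equations (3) and (14) give $\|V(\cdot+d)-V\|_2\le C|d|$. Hence $V\in H^1$. In particular, this holds for every soliton.

*Proof of Theorem 3.* Consider the convex set

$$
\mathcal C=\{V\in L^2:\ -\rho\le V\le N(\rho e^{\beta\rho})\}.
$$

Put $\Phi(V)=\int_0^V(h-\rho)$ and $E_1(V)=\inf\operatorname{spec}(H_0+V)\in[-\rho,0]$. We minimize on $\mathcal C$ the functional

$$
\mathcal J(V)=\int\Phi(V)\,dx+\Psi(V)-\frac{cA}\beta\big(e^{-\beta E_1(V)}-1\big).
$$

It is bounded below. For $V=-\kappa^2\operatorname{sech}^2\kappa x$ we have $E_1=-\kappa^2/2$, so $\mathcal J\le C\kappa^3-cA\kappa^2/2$. Taking $\kappa$ small shows that $\inf\mathcal J<0$.

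By Eq. (3), a minimizing sequence $V_n$ is bounded in $L^2$. Along a subsequence, $E_1(V_n)\to E<0$. The normalized ground states $\varphi_n$ are bounded in $H^2$, and

$$
|E_1(V_n)|\le\int|V_n|\varphi_n^2\le\|V_n\|_2\|\varphi_n\|_\infty .
$$

Translate so that $|\varphi_n|$ is largest at $x=0$. Along a further subsequence, $V_n\rightharpoonup V\in\mathcal C$ and $\varphi_n\to\varphi\not\equiv0$ locally uniformly, with $\varphi\in H^2$. Then $(H_0+V)\varphi=E\varphi$, so $E_1(V)\le E$. The first two terms of $\mathcal J$ are convex and continuous, and hence weakly lower semicontinuous. Thus $V$ is a minimizer.

Set $W=T[V]-cAe^{-\beta E_1}\psi_1^2$. This is the diagonal of a nonnegative operator, and $T[V]\le\rho e^{\beta\rho}$. Also $W-\rho\in L^2$, so $N(W)\in\mathcal C$. Varying $V$ toward $N(W)$ gives

$$
\int\big(h(V)-W\big)\big(N(W)-V\big)\,dx\ge0 .
$$

The integrand is negative wherever $V\ne N(W)$. Hence $V=N(W)$, which is Eq. (15). It follows that $V\in H^1$, and so $V\to0$ at infinity.

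It remains to prove exponential decay. Let $m(x)$ be $\rho$ times the probability density of $\omega_s$, integrated over $0\le s\le\beta$. It is bounded and has Gaussian tails. Expanding $h$ and $e^{-\Xi}$ in Eq. (15) gives

$$
(1+\rho)V+m*V=\mathcal R,\qquad |\mathcal R|\le C\,(V^2+m*V^2+\psi_1^2).
$$

The symbol of convolution with $m$ is

$$
\tilde m(p)=\rho\int_0^\beta e^{-p^2s(\beta-s)/2\beta}\,ds .
$$

It is entire, positive for real $p$, and $O(|p|^{-2})$ in horizontal strips. So $1+\rho+\tilde m$ has no zeros in some strip around the real axis. Shifting the Fourier contour gives $V=\mathcal R/(1+\rho)+\ell*\mathcal R$, where $\ell$ decays exponentially. The ground state $\psi_1$ also decays exponentially.

For small $\delta>0$, the weights $\zeta_n=\min(e^{\delta|x|},n)$ therefore satisfy

$$
\|\zeta_nV\|_\infty\le C_1\|\zeta_nV^2\|_\infty+C_2,
$$

with constants independent of $n$. Outside a fixed interval, $C_1|V|\le\frac12$. Hence $\|\zeta_nV\|_\infty$ is bounded uniformly in $n$, and $V=O(e^{-\delta|x|})$.

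Finally, $E_1<0$ forces $V<0$ somewhere, and there $W<\rho$. Duhamel's formula shows that $e^{-\beta H}-e^{-\beta H_0}$ is HS, so all of Eq. (5) holds. ∎

### D. Instability of dark beams at rest

Take any soliton. By Eq. (8), $\Gamma=\nu(H)$, where $\nu(E)=Ae^{-\beta E}-\sum_j\alpha_j1_{\{E_j\}}(E)$. The kernel of $K=\Gamma^{1/2}$ is real, and $\int K(x,y)^2dy=W(x)$.

Up to a unitary relabeling of the mutually incoherent components, the soliton field is the kernel of $Ke^{-izH}$, with $y$ as the label. We write a perturbed field as $(K+Q)e^{-izH}$ and linearize the propagation equation:

$$
iQ_z=[H,Q]+aK,\qquad a=N'(W)\,\delta I,\qquad \delta I(x)=2\operatorname{Re}\int K(x,y)Q(x,y)\,dy . \tag{16}
$$

**Theorem 4.** *For every soliton, Eq. (16) has a solution $e^{\lambda z}Q$ with real $\lambda>0$, $Q\in L^2(\mathbb R^2)$, and $\delta I\not\equiv0$.*

*Proof.* We first reduce Eq. (16) to a self-adjoint problem. For real $a\in L^2$ and $\lambda>0$, the first equation in (16) is solved by $e^{\lambda z}Q_a$, where

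$$
Q_a=-i\int_0^\infty e^{-\lambda s}e^{-isH}aKe^{isH}\,ds .
$$

Write the resulting $\delta I$ as $-\Pi(\lambda)a$. Since $\|aK\|_{\rm HS}^2=\int a^2W$, the operator $\Pi(\lambda)$ is norm continuous in $\lambda>0$, and $\|\Pi(\lambda)\|\le2\|W\|_\infty/\lambda$. It suffices to find $\lambda>0$ for which

$$
\mathcal L(\lambda)=h'(V)+\Pi(\lambda)
$$

has a nonzero null vector $a$. In that case $\delta I=h'(V)a\not\equiv0$.

Let $\mathsf E$ be the spectral measure of $H$, let $\Delta=E-E'$, and put

$$
d\mu_{a\tilde a}=\operatorname{tr}\big[\mathsf E(dE')\,\tilde a\,\mathsf E(dE)\,a\,\mathsf E(dE')\big].
$$

Because $H$ is real, this measure is real and symmetric, both in $(a,\tilde a)$ and in $(E,E')$. Also $\mu_a:=\mu_{aa}\ge0$. Performing the $s$ integral gives

$$
\langle\tilde a,\Pi(\lambda)a\rangle=\iint\frac{[\nu(E')-\nu(E)]\,\Delta}{\lambda^2+\Delta^2}\,d\mu_{a\tilde a},
$$

so $\mathcal L(\lambda)$ is self-adjoint. Define $D_j=H-E_j$ and

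$$
q=A\,\frac{e^{-\beta E'}-e^{-\beta E}}{\Delta}=A\int_0^\beta e^{-sE-(\beta-s)E'}ds>0 .
$$

Then

$$
\langle a,\Pi(\lambda)a\rangle=\iint\frac{q\,\Delta^2}{\lambda^2+\Delta^2}\,d\mu_a-2\sum_j\alpha_j\Big\langle a\psi_j,\frac{D_j}{D_j^2+\lambda^2}\,a\psi_j\Big\rangle . \tag{17}
$$

The first term is nonnegative, and the sum defines a compact operator. By Eq. (3), the essential spectrum of $\mathcal L(\lambda)$ lies in $[1/(1+\rho),\infty)$. For large $\lambda$, the operator $\mathcal L(\lambda)$ is strictly positive.

Next we test $\mathcal L(\lambda)$ on $a=V'$, which is in $L^2$ by Sec. III C. Differentiating Eq. (15) gives

$$
h'(V)V'=T[V]'-2\sum_j\alpha_j\psi_j\psi_j' .
$$

Here $T[V]'$ is $A$ times the diagonal of

$$
[\partial_x,e^{-\beta H}]=-\int_0^\beta e^{-sH}V'e^{-(\beta-s)H}ds,
$$

so $\int V'\,T[V]'\,dx=-\iint q\,d\mu_{V'}$. Differentiating the eigenvalue equation gives $V'\psi_j=-D_j\psi_j'$. Combining these identities with Eq. (17), we obtain

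$$
\langle V',\mathcal L(\lambda)V'\rangle=-\lambda^2\iint\frac{q\,d\mu_{V'}}{\lambda^2+\Delta^2}+2\lambda^2\sum_j\alpha_j\Big\langle\psi_j',\frac{D_j}{D_j^2+\lambda^2}\psi_j'\Big\rangle . \tag{18}
$$

Each $E_j$ is isolated, so the last term is $O(\lambda^2)$ as $\lambda\to0$.

We now show that the first term is of order at least $\lambda$. On the continuous spectrum, with $E=k^2/2$ and $E'=k'^2/2$,

$$
d\mu_{V'}=|M(k,k')|^2\frac{dk\,dk'}{(2\pi)^2},\qquad M(k,k')=-\int V\,(\bar e_ke_{k'})'\,dx .
$$

Since $V\in L^1$, the function $M$ is continuous for $k,k'\ne0$. When $|k|=|k'|$, the Schrödinger equation gives

$$
2V(\bar e_ke_{k'})'=(\bar e_k'e_{k'}'+k^2\bar e_ke_{k'})' .
$$

Evaluating this at $x=\pm\infty$ and using the unitarity in (S1), we find

$$
|M(\pm k,\pm k)|=2k^2|r|^2,\qquad |M(\pm k,\mp k)|=2k^2|r||t| .
$$

The four squares add up to $8k^4|r|^2$. On the diagonal, $q(E,E)=2\pi\beta G(k)$, and $\lambda/(\lambda^2+\Delta^2)\to\pi\delta(\Delta)$ as $\lambda\to0$. We restrict the nonnegative integrand to a compact square in $(0,\infty)^2$, take the limit, and then enlarge the square. This gives

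$$
\liminf_{\lambda\to0}\iint\frac{\lambda\,q\,d\mu_{V'}}{\lambda^2+\Delta^2}\ \ge\ \eta:=4\beta\int_0^\infty k^3G(k)|r(k)|^2dk . \tag{19}
$$

By Theorem 2(a), $\eta>0$. Thus Eq. (18) is negative for small $\lambda$.

The bottom of the spectrum of $\mathcal L(\lambda)$ is therefore continuous in $\lambda$, negative for small $\lambda$, and positive for large $\lambda$. It vanishes at some $\lambda>0$. Zero lies below the essential spectrum, so it is an eigenvalue there. ∎

The quantity $\eta$ has the form of the friction coefficient due to reflected light, as in Refs. [8,9]. It vanishes for the Kerr solitons and is positive for every PR soliton.

The proof also bounds the growth rate for the solitons of Theorem 3. Since $D_1(x\psi_1)=-\psi_1'$, we have $2\langle\psi_1',D_1^{-1}\psi_1'\rangle=1$. The last term of Eq. (18) is then at most $\alpha_1\lambda^2$. So the largest real growth rate exceeds every $\lambda>0$ for which

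$$
\iint\frac{q\,d\mu_{V'}}{\lambda^2+\Delta^2}>\alpha_1 .
$$

## IV. Conclusion

We have analyzed dark incoherent beams in the saturable coherent density model without approximation. The conservation law (6) holds at all distances and through any number of collisions. Together with the fact that a saturable medium has no reflectionless self-induced dark waveguide, it prevents a moving channel from settling into a soliton. The soliton-like collisions seen in Ref. [7] therefore cannot be exactly elastic soliton collisions. Solitons at rest exist for all $\rho>0$ and $\theta_0>0$, but every one of them has an exponentially growing mode. The model thus has no linearly stable dark incoherent soliton with a localized profile, at any velocity.

Some questions remain open. The distance $1/\varepsilon$ in Theorem 2 comes from a compactness argument and is not explicit. That theorem does not exclude a moving channel that breathes forever. Theorem 4 establishes linear instability and does not describe its nonlinear stage. Bright beams have no background to reflect, and our results do not apply to them.
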